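# Dimension-Free Sampling Bounds for Manifold Reconstruction in Every Codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be an $\epsilon$-sample of a smooth, closed $k$-manifold $\Sigma\subset\mathbb R^d$. The known methods that recover $\Sigma$ up to homeomorphism in arbitrary codimension need $\epsilon$ to shrink as the dimension grows. We show that an absolute constant suffices. For all $k<d$, a $1/8$-sample determines $\Sigma$ up to ambient isotopy, and an isotopic triangulation can be computed from $V$ and $k$ alone. For $\epsilon\le10^{-6}$, we give an explicit construction of an isotopic Lipschitz manifold through $V$. Its charts can be evaluated with polynomially many semidefinite programs of polynomial size. Its errors are $O(\epsilon^2)$ in position and $O(\epsilon)$ in angle, with absolute constants. Neither result needs a lower bound on the spacing of the sample or any knowledge of the local feature size. The main tool is a local rule that glues quadratic functions together without a partition of unity.

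## 1 Introduction

*Manifold reconstruction* asks us to recover a smooth, closed $k$-manifold $\Sigma\subset\mathbb R^d$ from a finite set $V\subset\Sigma$ of *sites*. The output should be a manifold close to $\Sigma$ and *ambient isotopic* to it, which means that a continuous family of homeomorphisms of $\mathbb R^d$ carries one to the other. How dense must $V$ be? The usual yardstick is the $\epsilon$-sample (Section 2), which lets the density adapt to the shape of $\Sigma$.

For curves and surfaces the answer is a modest constant. Bjerkevik [6] reconstructs curves from $0.66$-samples and shows that $0.72$-samples can be ambiguous. The Cocone algorithm [2] reconstructs surfaces in $\mathbb R^3$ from $0.06$-samples, and Attali et al. [3] reach $0.178$ for uniform samples. The restricted Delaunay triangulation of a surface, which depends on $\Sigma$ as well as $V$, is homeomorphic to $\Sigma$ for $0.3245$-samples by a theorem of Shewchuk [25]. Khoury [19] has raised that bound to $0.634$.

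Shewchuk also proves that each restricted Voronoi cell of a $0.44$-sample is a ball with a star-shaped projection, whatever $k$ and $d$ are. So the pieces of $\Sigma$ behave well at a density that ignores the dimension. Can the whole manifold be recovered at such a density?

The restricted Delaunay triangulation cannot do it, as it can fail for $k\ge3$ however dense the sample is [8, 12]. The methods that work in every codimension remove slivers [7, 8, 12] or average local approximations [11, 17], and their sampling constants deteriorate with the dimension. The closest to ours is the implicit reconstruction of Cheng and Chiu [11]. It takes a uniform sample with boundedly many sites in each $\epsilon$-ball, needs $\epsilon$ below a threshold that decreases with $d$, and has position error $O(k^{5/2}\epsilon^2)$. Unions of balls with suitable radii do have dimension-free guarantees [9, 23], but in codimension two or more they recover only the homotopy type.

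This paper answers the question affirmatively. Theorem 12 shows that, for every $k$ and $d$, **a $1/8$-sample determines a $k$-manifold up to ambient isotopy**, and that an isotopic triangulation can be computed from the sample. By Bjerkevik's examples, the constant is within a factor of six of the best possible. The dimension $k$ must be given, because one set can sample both a surface and a curve that winds densely over it.

The algorithm behind Theorem 12 is an exhaustive search. Our main result, Theorem 13, shows that **an absolute sampling constant also suffices for an efficient construction**. From a $10^{-6}$-sample we build a Lipschitz manifold that passes through every site and is ambient isotopic to $\Sigma$. It has one chart per site. Building and evaluating the charts takes polynomially many semidefinite programs, and the polynomial does not depend on $k$ or $d$.

The difficulty is to blend the sites' estimated tangent spaces. A point of $\Sigma$ has exponentially many nearby sites, and the derivative bounds of a partition of unity grow with the dimension. We let a convex program choose the blend instead (Section 5), and no estimate about that program counts sites.

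There are two limitations. The triangulation of Theorem 12 has vertices besides the sites, and we give no useful bound on the time to find it. The output of Theorem 13 is an atlas rather than a simplicial complex, and its constant, which we have not optimized, is far from practical.

## 2 Manifolds, $\epsilon$-samples, and tangent spaces

Write $|pq|$ for Euclidean distance and $B(x,r)$ for a closed ball. The angle between two $k$-flats is their largest principal angle. Its sine is the operator norm of the difference of their linear orthogonal projectors. All constants hidden by $O(\cdot)$ are absolute.

A *smooth, closed $k$-manifold* is a compact $C^{1,1}$ submanifold $\Sigma\subset\mathbb R^d$ without boundary, where $1\le k<d$. It need not be connected or orientable. Its tangent flat at $p$ is $T_p\Sigma$. Its *medial axis* is the closure of the set of points with more than one nearest point on $\Sigma$. Off the medial axis, the nearest-point map $\nu$ is continuous. The *local feature size* $\operatorname{lfs}(p)$ is the distance from $p\in\Sigma$ to the medial axis; it is positive and $1$-Lipschitz.

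Let $\operatorname{Vor}v$ be the Voronoi cell in $\mathbb R^d$ of a site $v$. A nonempty finite set $V\subset\Sigma$ is an *$\epsilon$-sample* if every $x\in\Sigma$ has a site within distance $\epsilon\operatorname{lfs}(x)$. Following [25], it is an *$\epsilon$-Voronoi sample* if $\Sigma\cap\operatorname{Vor}v\subset B(v,\epsilon\operatorname{lfs}(v))$ for every site $v$. As $\operatorname{lfs}$ is $1$-Lipschitz, an $\epsilon$-sample is an $\frac{\epsilon}{1-\epsilon}$-Voronoi sample. In particular, a $1/8$-sample is a $1/7$-Voronoi sample.

**Lemma 1.** *Let $p,q\in\Sigma$, $\ell=\operatorname{lfs}(p)$, and $t=|pq|/\ell$.*

- *(a) If $h$ is normal to $\Sigma$ at $p$ and $|h|<\ell$, then $p$ is the only point of $\Sigma$ nearest $p+h$.*
- *(b) $\operatorname{dist}(q,T_p\Sigma)\le t\,|pq|/2$.*
- *(c) If $t\le0.786$, then $\sin^2\angle(T_p\Sigma,T_q\Sigma)\le t^2/\sqrt{1-t^2}$. In particular, the angle is less than $8.3^\circ$ for $t\le1/7$ and less than $33^\circ$ for $t\le1/2$.*
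- *(d) The orthogonal projection $\Sigma\to T_p\Sigma$ is a local homeomorphism at every point of $\Sigma\cap B(p,\ell/2)$, and the image of that set includes $T_p\Sigma\cap B(p,\ell/4)$.*

*Proof.* Parts (a) and (b) are due to Federer [16, Theorem 4.8]. Part (c) is the Normal Variation Lemma of Khoury and Shewchuk [20] for general codimension. It implies the first claim of (d). By (b), points of $\Sigma$ at distance exactly $\ell/2$ from $p$ project outside $B(p,\ell/4)$. So the image meets $T_p\Sigma\cap B(p,\ell/4)$ in a nonempty set that is both relatively open and closed. ∎

Let $n=|V|$, and let $\Delta$ be the ratio of the largest to the smallest distance between sites. We call a computation *efficient* if it uses arithmetic operations, symmetric eigendecompositions, and semidefinite programs whose number and sizes are bounded by a fixed polynomial in $n$, $d$, and $\log\Delta$. We work with real numbers and do not analyze rounding.

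The proofs proceed in three stages. Section 3 estimates the tangent space at each site. Section 4 shows that every closed manifold that passes through the sites and roughly follows those estimates is isotopic to $\Sigma$. Sections 5 and 6 construct such a manifold. Section 7 assembles the theorems.

## 3 A Voronoi cell reveals its site's tangent space

Voronoi cells are long in normal directions and short in tangential ones. This observation underlies the poles of Amenta and Bern [1] and their higher-dimensional counterparts [14]. We need a dimension-free version. Like the star-shaped property of [25], it comes from the normal disk inside the cell.

Throughout this section, $V$ is an $\epsilon$-Voronoi sample with $\epsilon\le1/2$, and
$$\mu=\frac{\epsilon}{1-\epsilon^2/2}.$$
Fix a site $v$ and place it at the origin. Let $\ell=\operatorname{lfs}(v)$ and $T=T_v\Sigma$. Let $P$ and $N$ be the orthogonal projectors onto $T$ and $T^\perp$.

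**Lemma 2.** *Every $y\in\operatorname{Vor}v$ satisfies $|Py|\le\mu(\ell+|Ny|)$. Hence, if the segment $vy$ makes an angle of at most $\gamma$ with $T$, where $\cos\gamma>\mu\sin\gamma$, then*
$$|vy|\le\frac{\mu\ell}{\cos\gamma-\mu\sin\gamma}.$$

*Proof.* Write $Py=\alpha\tau$ with $\alpha\ge0$ and $\tau\in T$ a unit vector. Choose $z\in\Sigma\cap\operatorname{Vor}v$ such that $Pz=\beta\tau$ with $\beta\ge0$ as large as possible. Then $\beta\le\epsilon\ell$ and $|Nz|\le\epsilon^2\ell/2$. By Lemma 1(d) and the maximality of $\beta$, the point $z$ is not interior to $\operatorname{Vor}v$.

If $\alpha\le\beta$, we are done. Otherwise,
$$z=\frac\beta\alpha\,y+\Big(1-\frac\beta\alpha\Big)h,\qquad\text{where }h=\frac{\alpha Nz-\beta Ny}{\alpha-\beta}\in T^\perp.$$
If $|h|<\ell$, then $h$ is interior to the convex set $\operatorname{Vor}v$ by Lemma 1(a), and so is $z$, a contradiction. Therefore $\ell(\alpha-\beta)\le\alpha|Nz|+\beta|Ny|$, which gives
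$$\alpha\le\beta\,\frac{\ell+|Ny|}{\ell-|Nz|}\le\mu(\ell+|Ny|).\qquad∎$$

For each site $w\ne v$, define the *inverted site* $w^*=2w/|w|^2$. Let $K$ be the convex hull of the origin and the inverted sites, and let $b=1/\ell$.

**Lemma 3.** *Every point of $K$ is within distance $b$ of $T$. Every point of $T$ with norm at most $b/\mu$ belongs to $PK$, and so is within distance $b$ of $K$. Consequently, if all the inverted sites are within distance $cb$ of a linear subspace $L$, then every unit vector of $T$ is within distance $(c+1)\mu$ of $L$.*

*Proof.* Lemma 1(b) says that $|Nw^*|\le b$. As $\operatorname{Vor}v=\{y:y\cdot w^*\le1\text{ for all }w\neq v\}$, the sets $T\cap\operatorname{Vor}v$ and $PK$ are polar to each other in $T$. The first lies in $B(0,\mu\ell)$ by Lemma 2, so the second includes $T\cap B(0,b/\mu)$. Finally, for a unit vector $\tau\in T$, the point $b\tau/\mu$ is within $b$ of $K$, hence within $(c+1)b$ of $L$. ∎

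A *best-fit flat* at $v$ is a $k$-dimensional subspace that minimizes the largest distance to an inverted site. It is defined by $V$ and $k$ alone. By Lemma 3, its angle with $T$ has sine at most $2\mu$. For $\epsilon=1/7$ we have $\mu=14/97$, and the angle is less than $16.8^\circ$.

Finding a best-fit flat is not a convex problem, but convex programs do almost as well. The first step below is the standard relaxation for fitting flats [26].

**Lemma 4.** *If $\epsilon\le10^{-3}$, one can efficiently compute from $V$ and $k$ a $k$-flat through $v$ whose angle with $T$ has sine at most $3\mu$.*

*Proof.* By Lemma 3, it suffices to find a $k$-dimensional subspace within distance $2b$ of all the inverted sites.

The site $w$ nearest a point $x\in\Sigma\cap B(v,\ell/2)$ has $|vw|\le\ell$, so $|xw|\le2\epsilon\ell$. By Lemma 1(d), $n$ balls of radius $2\epsilon\ell$, centered at the projected sites, cover a $k$-ball of radius $\ell/4$. Hence $n\ge2^k$ and $\operatorname{diam}V\ge\ell/5$. In particular, we can afford $2^{O(k)}$ steps.

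*Step 1: reduce the dimension.* Minimize $\max_w (w^*)^{\mathsf T}Xw^*$ over symmetric matrices with $0\preceq X\preceq I$ and $\operatorname{tr}X=d-k$. The matrix $N$ is feasible, so the optimum is at most $b^2$. Let $L$ be spanned by the eigenvectors of an optimal $X$ with eigenvalues below $1/2$. Then $\dim L\le2k$, because $\operatorname{tr}(I-X)=k$. Also $\operatorname{dist}(w^*,L)^2\le2b^2$ for all $w$. By Lemma 3, the projection of $T$ to $L$ is a $k$-dimensional subspace $T'$ whose unit vectors $u$ satisfy $|Nu|\le3\mu$.

*Step 2: find a rough estimate.* Suppose that we know a number $s\in[b/(2\mu),b/\mu]$. For a unit vector $u$, let $f(u)=\operatorname{dist}(su,K)/s\le1$. By Lemma 3, $f(u)$ differs from $|Nu|$ by at most $2\mu$, so their squares differ by at most $4\mu$.

Take a $1/4$-net of the unit sphere of $L$ with $2^{O(k)}$ points, obtained by normalizing grid points. By linear programming, find the quadratic form $Y$ on $L$ that minimizes the maximum of $|Y(u)-f(u)^2|$ over the net. The form $Y(u)-|Nu|^2$ has magnitude at most $8\mu$ on the net, hence at most $16\mu$ on the sphere. Thus $Y\le17\mu$ on the unit vectors of $T'$. Let $T_0$ be spanned by the $k$ lowest eigenvectors of $Y$. Its unit vectors have $|Nu|^2\le33\mu$, so $\angle(T_0,T)<60^\circ$.

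*Step 3: refine it.* Let $P_0$ and $N_0$ project onto $T_0$ and $T_0^\perp$. Minimize the convex function $\max_w|N_0w^*-\Lambda P_0w^*|$ over linear maps $\Lambda:T_0\to T_0^\perp$. The map whose graph is $T$ has value at most $b/\cos60^\circ=2b$. So the graph of an optimal $\Lambda$ is the subspace we seek.

It remains to find $s$. We have $b/(2\mu)\ge1/\operatorname{diam}V$, and $b/\mu\le\max_w|w^*|$ by Lemma 3. Run Steps 2 and 3 for each of the $O(1+\log\Delta)$ powers of two between these bounds, and keep the subspace that fits the inverted sites best. ∎

## 4 A manifold that fits the sample is isotopic to $\Sigma$

Suppose that each site $v$ has been assigned a $k$-flat $T_v$ through $v$. Let $S\subset\mathbb R^d$ be a compact topological $k$-manifold without boundary. We say that $S$ *fits* the flats if $V\subset S$ and the following hold for every site $v$ and every $x\in S\cap\operatorname{Vor}v$.

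- (A) If $x\ne v$, the segment $vx$ makes an angle of at most $30^\circ$ with $T_v$.
- (B) Every chord of some neighborhood of $x$ in $S$ makes an angle of at most $30^\circ$ with $T_v$.

The definition mentions neither $\Sigma$ nor any length scale. The next lemma uses the nearest-point map as a homeomorphism, as in [2, 10].

**Lemma 5.** *Let $V$ be a $1/7$-Voronoi sample of $\Sigma$, and suppose that $\angle(T_v,T_v\Sigma)<16.8^\circ$ for every site $v$. Then $\Sigma$ fits the flats, even with $26^\circ$ in place of $30^\circ$. Conversely, if $S$ fits the flats, then $\nu|_S$ is a homeomorphism onto $\Sigma$, and $S$ is ambient isotopic to $\Sigma$.*

*Proof.* Let $x\in\Sigma\cap\operatorname{Vor}v$. By Lemma 1, the segment $vx$ and the flat $T_x\Sigma$ make angles of less than $4.1^\circ$ and $8.3^\circ$ with $T_v\Sigma$. The first claim follows.

Now let $x\in S\cap\operatorname{Vor}v$ and $\ell=\operatorname{lfs}(v)$. Property A and Lemma 2, with $\gamma=46.8^\circ$ and $\mu=14/97$, give $|vx|<\ell/4$. Hence $z=\nu(x)$ is defined, and
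$$|vz|<\ell/2,\qquad |xz|<\ell/4<\operatorname{lfs}(z)/2.\tag{1}$$

Consider two distinct points of $S$ near $x$ with the same image $z'$ under $\nu$. Then $|vz'|<\ell/2$, and the chord joining the two points is normal to $\Sigma$ at $z'$. By Lemma 1(c), its angle with $T_v$ exceeds $90^\circ-33^\circ-16.8^\circ>30^\circ$, contrary to property B. So $\nu|_S$ is locally injective. By invariance of domain it is a local homeomorphism. As $S$ is compact, the number of preimages is constant on each component of $\Sigma$.

Every component contains a site. Indeed, if $y\in\Sigma\cap\operatorname{Vor}w$, then the segment $wy$ avoids the medial axis, and its image under $\nu$ joins $w$ to $y$. Suppose that $x\in S$ and $\nu(x)$ is a site $w$. Then $x\in\operatorname{Vor}w$ and $x-w$ is normal to $\Sigma$ at $w$, so property A forces $x=w$. As $V\subset S$, each site has exactly one preimage. Therefore $\nu|_S$ is a homeomorphism onto $\Sigma$.

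By (1), $S=\{z+s(z):z\in\Sigma\}$ for a continuous normal vector field $s$ with $|s(z)|<\operatorname{lfs}(z)/2$. By Lemma 1(a) and invariance of domain, the map $(z,h)\mapsto z+h$ embeds the bundle of normal vectors with $|h|<\operatorname{lfs}(z)$ as an open subset of $\mathbb R^d$. For $t\in[0,1]$, define on this subset
$$F_t(z+h)=z+h+t\max\Big\{0,\;1-\frac{4|h|}{3\operatorname{lfs}(z)}\Big\}\,s(z).$$
On each normal disk, $F_t$ is the identity plus a $2/3$-Lipschitz map that vanishes for $|h|\ge\frac34\operatorname{lfs}(z)$. Extended by the identity, $F_t$ is an ambient isotopy, and $F_1(\Sigma)=S$. ∎

## 5 Quadratics can be glued without a partition of unity

Let $W\subset\mathbb R^d$ be finite and nonempty, and let $\kappa>0$. Suppose that each $w\in W$ carries a polynomial $q_w$ of degree at most two, and that
$$|q_v(y)-q_w(y)|\le\kappa\big(|yv|^2+|yw|^2\big)\qquad\text{for all }v,w\in W,\ y\in\mathbb R^d.\tag{2}$$
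We seek a single function that matches each $q_w$ to first order at $w$, and whose second derivatives are within $O(\kappa)$ of theirs.

One could subtract one of the polynomials from all the others and apply a dimension-free $C^{1,1}$ extension formula [4, 13]. But the result depends on the polynomial subtracted, and no single choice works around a closed manifold. We need a rule that singles out no site and, at each point, consults only nearby sites. Our rule takes an envelope of quadratics, as do Lasry and Lions [21] and the proof of Ilmanen's lemma in [15]. The new feature is that the Hessian of the enveloping quadratic is itself a variable of the optimization.

Define $q_w^\pm(y)=q_w(y)\pm2\kappa|yw|^2$. Let $\lambda$ be a probability vector on $W$, with centroid $c=\sum_w\lambda_ww$, and let $Q$ be a polynomial. Call the pair $(\lambda,Q)$ *admissible for $W$* if

- $Q-\sum_w\lambda_wq_w^+$ is affine, and
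- $Q\ge q_u^-$ on $\mathbb R^d$ for every $u\in W$.

The *cost* of the pair at a point $x$ is
$$J(x)=Q(x)+2\kappa\Big(\sum_w\lambda_w|xw|^2+|xc|^2\Big).$$
Let $\psi_W(x)$ be the infimum of the costs at $x$ of the admissible pairs.

**Lemma 6 (Gluing Lemma).** *Suppose that (2) holds.*

- *(a) The infimum is attained at every $x\in\mathbb R^d$.*
- *(b) The function $\psi_W$ is differentiable. For every $v\in W$, the gradient of $\psi_W-q_v$ is $16\kappa$-Lipschitz on $\mathbb R^d$ and vanishes at $v$.*
- *(c) If $W'=W\cap B(x,40\operatorname{dist}(x,W))$, then $\psi_{W'}(x)=\psi_W(x)$.*

*Proof.* Divide the polynomials by $\kappa$, so that $\kappa=1$. Write the quadratic part of $q_w$ as $y^{\mathsf T}H_wy$ with $H_w$ symmetric. Letting $|y|\to\infty$ in (2) gives $\|H_v-H_w\|\le2$. Also, (2) gives
$$|yw|^2+|yu|^2\le q_w^+(y)-q_u^-(y)\le3\big(|yw|^2+|yu|^2\big).\tag{3}$$
For $v\in W$, the *trivial pair* puts all its weight on $v$ and has $Q=q_v^+$. It is admissible by (3). Every admissible pair costs at least $q_v^-(x)$. Therefore
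$$-2|xv|^2\le\psi_W(x)-q_v(x)\le6|xv|^2.\tag{4}$$

**Part (a).** If $x\in W$, its trivial pair is optimal, and both (a) and (c) follow from (4). Otherwise, translate and rescale so that $x=0$ and a nearest point $v\in W$ has $|v|=1$. (We divide lengths by $\operatorname{dist}(x,W)$ and the polynomials by its square.)

Consider a pair that is admissible for $W$ or for $W'$ and costs no more at $0$ than the trivial pair of $v$. Write
$$Q(y)-\sum_w\lambda_wq_w^+(y)=\alpha+a\cdot y,\qquad\sigma=\sum_w\lambda_w|w|^2\ge|c|^2.$$
The bound on the cost says that
$$(Q-q_v^-)(0)+2\sigma+2|c|^2\le8.$$
The first term is nonnegative, so $\sigma\le4$ and $|c|\le\sqrt2$. By (3), the first term is also at least $\alpha+\sigma+1$, so $\alpha+3\sigma+3\le10$. The right inequality of (3) gives, for all $y$,
$$0\le(Q-q_v^-)(y)\le6|y|^2+(a-6c-6v)\cdot y+\alpha+3\sigma+3.$$
Hence $\alpha+3\sigma+3\ge0$ and $|a-6c-6v|^2\le240$. The pairs under consideration thus form a compact set, which proves (a).

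These bounds also give $\alpha+\sigma\ge-11$ and $|a-2c|\le\sqrt{240}+4\sqrt2+6<28$. So the left inequality of (3) yields
$$(Q-q_u^-)(y)\ge|y|^2-28|y|-11+|yu|^2\qquad\text{for all }u\in W,\ y\in\mathbb R^d.\tag{5}$$

**Part (c).** First take an optimal pair for $W'$. If $|u|>40$, the right side of (5) is at least $|u|^2-11-(|u|+14)^2/2>0$. So the pair is admissible for $W$, and $\psi_W(0)\le\psi_{W'}(0)$.

Next take an optimal pair for $W$, and suppose that $\lambda_u>0$ for some $u$ with $|u|>40$. For $0<t\le\min\{\lambda_u,1/40\}$, move weight $t$ from $u$ to $v$, and replace $Q$ by
$$Q_t(y)=Q(y)+t\,y^{\mathsf T}(H_v-H_u)y+1800\,t.$$
For $|y|\le30$ we have $Q_t(y)\ge Q(y)$. For $|y|\ge30$ we have $Q_t(y)\ge Q(y)-|y|^2/20$, whereas $|y|^2-28|y|-11\ge|y|^2/20$. By (5), the new pair is admissible. The cost changes by
$$t\big(1802-2|u|^2+4c\cdot(v-u)\big)+O(t^2|uv|^2).$$
As $|c|\le\sqrt2$ and $|u|>40$, this is negative for small $t$, a contradiction. So $\lambda$ is supported on $W'$, and $\psi_{W'}(0)\le\psi_W(0)$.

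**Part (b).** Return to the original coordinates, fix any $v\in W$, and let $f=\psi_W-q_v$. The cost of a fixed pair is a polynomial in $x$ whose quadratic part has matrix $\sum_w\lambda_wH_w+6I\preceq H_v+8I$. So $f(x)-8|x|^2$ is an infimum of concave functions. It is finite by (4), hence concave and continuous.

For the opposite bound, take optimal pairs $(\lambda',Q')$ at $x+h$ and $(\lambda'',Q'')$ at $x-h$. Define
$$\lambda=\frac{\lambda'+\lambda''}2,\qquad Q(y)=\frac{Q'(y+h)+Q''(y-h)}2-h^{\mathsf T}H_vh+4|h|^2.$$
Translation does not change the quadratic part of a polynomial, so $Q-\sum_w\lambda_wq_w^+$ is affine. For every $u\in W$,
$$Q(y)\ge q_u^-(y)+h^{\mathsf T}(H_u-2I)h-h^{\mathsf T}H_vh+4|h|^2\ge q_u^-(y).$$
Thus $(\lambda,Q)$ is admissible. Moreover,
$$\sum_w\lambda_w|xw|^2+|xc|^2=\sum_w\lambda_w|w|^2+|2x-c|^2-2|x|^2,$$
and the first two terms on the right are jointly convex in $(x,\lambda)$. So the value of this expression at $(x,\lambda)$ exceeds the average of its values at $(x+h,\lambda')$ and $(x-h,\lambda'')$ by at most $2|h|^2$. Adding up the cost gives
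$$\psi_W(x)\le\frac{\psi_W(x+h)+\psi_W(x-h)}2-h^{\mathsf T}H_vh+8|h|^2.$$
This says that $f(x)+8|x|^2$ is midpoint convex, hence convex.

It follows that every mollification of $f$ has its Hessian between $-16I$ and $16I$. Passing to the limit, $f$ is differentiable with a $16$-Lipschitz gradient. By (4), $\nabla f(v)=0$. ∎

A quadratic polynomial is nonnegative on $\mathbb R^d$ exactly when its $(d+1)\times(d+1)$ coefficient matrix is positive semidefinite. So an optimal pair at $x$ is found by one semidefinite program of polynomial size. Its cost satisfies $J\ge\psi_W$ with equality at $x$, so the same program yields $\nabla\psi_W(x)=\nabla J(x)$.

## 6 A locally flat point cloud lies on a manifold

In this section there is no $\Sigma$. A *cloud* is a nonempty finite set $V\subset\mathbb R^d$ with a $k$-flat $T_v$ through each site $v$. Let $\varphi_v$ be the orthogonal projection onto $T_v$, let $P_v$ be its linear part, and let $N_v=I-P_v$. Write $\rho(x)=\operatorname{dist}(x,V)$. Fix
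$$0<\delta\le1/1600,\qquad\eta=16\delta\le1/100.$$

Two sites $v$ and $w$ *agree* if
$$|\varphi_v(y)-\varphi_w(y)|\le\delta\big(|yv|+|yw|\big)\qquad\text{for all }y\in\mathbb R^d.\tag{6}$$
This implies that $\|N_v-N_w\|\le2\delta$. Borrowing a term from [2], define the *cocone* of $v$ to be
$$C_v=\{x\in\operatorname{Vor}v:\operatorname{dist}(x,T_v)\le|xv|/10\},$$
and let $U=\bigcup_vC_v$. The cloud is *$\delta$-flat* if $U$ is bounded and, for every $x\in U$, the sites in $W_x=V\cap B(x,100\rho(x))$ agree pairwise. We assume for the rest of the section that the cloud is $\delta$-flat.

We will build a map $g$ that is close to $\varphi_v$ near each site $v$, and show that its iterates squeeze $U$ onto a manifold. Composing approximate projections goes back to Reifenberg's disk theorem [24]. The cone argument of Lemma 9 and the weighted norm of Lemma 10 are adapted from the theory of invariant manifolds [18].

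Let $W$ be a set of sites that agree pairwise. By (6), the polynomials $q_w(y)=\operatorname{dist}(y,T_w)^2$ satisfy $|q_v(y)-q_w(y)|\le\delta(|yv|+|yw|)^2$, so (2) holds with $\kappa=2\delta$. Define $G_W(y)=y-\frac12\nabla\psi_W(y)$. As $\varphi_w(y)=y-\frac12\nabla q_w(y)$, Lemma 6(b) shows that for every $w\in W$,
$$G_W-\varphi_w\text{ is }\eta\text{-Lipschitz on }\mathbb R^d,\qquad|G_W(y)-\varphi_w(y)|\le\eta|yw|.\tag{7}$$

**Lemma 7.** *There is a continuous map $g$, defined on a neighborhood of $U$, that fixes every site and has the following property. For every $x\in U\setminus V$, $g=G_{W_x}$ on the interior of $B(x,\rho(x))$.*

*Proof.* Let $W(y)=V\cap B(y,40\rho(y))$, and let $\psi(y)=\psi_{W(y)}(y)$ whenever the sites in $W(y)$ agree pairwise. If $x\in U\setminus V$ and $|xy|<\rho(x)$, then $W(y)\subset B(x,81\rho(x))$. Hence $\psi(y)$ is defined, and it equals $\psi_{W_x}(y)$ by Lemma 6(c). Near a site $v$ we have $W(y)=\{v\}$ and $\psi=\psi_{\{v\}}$. Set $g(y)=y-\frac12\nabla\psi(y)$ on the union of these open sets. ∎

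**Lemma 8.** *If $x\in U$ and $w$ is a site nearest $g(x)$, then $\operatorname{dist}(g(x),T_w)\le2\eta\,\rho(g(x))$. In particular, $g(U)\subset U$.*

*Proof.* We may assume that $x\in C_v$ and $\rho=\rho(x)>0$. By (7), $|x-g(x)|\le0.11\rho$. Hence $\rho(g(x))\ge0.89\rho$ and $|xw|\le1.22\rho$. So $w\in W_x$, and (7) gives $\operatorname{dist}(g(x),T_w)\le1.22\,\eta\rho\le2\eta\,\rho(g(x))$. ∎

The sets $g^m(U)$ are therefore compact and nested. Define
$$\Gamma=\bigcap_{m\ge0}g^m(U).$$
Then $V\subset\Gamma$, and $g(\Gamma)=\Gamma$ by compactness. By Lemma 8 and (7), every $x\in\Gamma\cap\operatorname{Vor}v$ satisfies
$$\operatorname{dist}(x,T_v)\le2\eta\,\rho(x),\qquad|x-g(x)|\le3\eta\,\rho(x)\le4\eta\,\rho(g(x)).\tag{8}$$
The next two lemmas show that $\Gamma$ has only one sheet and that it has no holes.

**Lemma 9.** *Let $x\in\Gamma\cap\operatorname{Vor}v$ and $y\in\Gamma\cap\operatorname{Vor}w$, where $v$ and $w$ agree. Then $|N_v(y-x)|\le19\eta|xy|$.*

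*Proof.* Call a pair $x,y\in\Gamma$ *steep* if $|xy|\le\rho(x)/4$ and $|N_v(y-x)|>4\eta|xy|$ for some site $v$ nearest $x$. We first show that there is no steep pair.

Suppose that $x,y$ is one, and let $\rho=\rho(x)>0$. Choose $x',y'\in\Gamma$ with $g(x')=x$ and $g(y')=y$. By (8), $|xx'|\le4\eta\rho$ and $|yy'|\le5\eta\rho$, so both points are interior to $B(x,\rho)$. By Lemma 7 and (7),
$$y-x=P_v(y'-x')+e,\qquad|e|\le\eta|x'y'|.\tag{9}$$
Applying $N_v$ gives $|x'y'|>4|xy|$. Together with $|x'y'|\le|xy|+9\eta\rho$, this gives $|x'y'|<12\eta\rho\le\rho(x')/4$.

Equation (9) also gives $|P_v(y'-x')|\le0.26\,|x'y'|$, so $|N_v(y'-x')|\ge0.74\,|x'y'|$. A site $v'$ nearest $x'$ belongs to $W_x$, so $\|N_v-N_{v'}\|\le2\delta$. Hence $x',y'$ is a steep pair more than four times as long as $x,y$. Repeating this contradicts the boundedness of $\Gamma$.

The lemma follows if $|xy|\le\rho(x)/4$. Otherwise $|xv|<4|xy|$ and $|yw|\le|yv|<5|xy|$. Then (6) and (8) give
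$$|N_v(y-x)|\le\operatorname{dist}(x,T_v)+\operatorname{dist}(y,T_w)+\delta(|yv|+|yw|)\le(18\eta+10\delta)|xy|.\qquad∎$$

**Lemma 10.** *Let $x\in C_v\setminus\{v\}$, and let $t\in T_v$ satisfy $|xt|\le\rho(x)/5$. Then there is a point $y\in\Gamma$ with $\varphi_v(y)=t$ and $|ty|\le8\eta\,\rho(x)$. For every integer $p\ge1$, such a point can be computed to within distance $2^{-p}\rho(x)$ with $O(p^3)$ of the semidefinite programs of Section 5.*

*Proof.* We construct longer and longer orbits of $g$ that end above $t$. They are guided by *anchors* $z_0=x,z_1,z_2,\ldots$, chosen one at a time. Each anchor $z_j$ lies in $C_{v_j}\setminus\{v_j\}$ for a site $v_j$, where $v_0=v$, and $v_{j-1}\in W_{z_j}$ for $j\ge1$. Abbreviate $\rho_j=\rho(z_j)$, $G_j=G_{W_{z_j}}$, $P_j=P_{v_j}$, and $N_j=N_{v_j}$.

**An orbit of length $m$.** Suppose that $z_0,\ldots,z_m$ have been chosen. For a sequence $\mathbf y=(y_0,\ldots,y_m)$ of points in $\mathbb R^d$, define the residuals
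$$r_0=t-y_0,\qquad r_j=y_{j-1}-G_j(y_j)\quad(1\le j\le m),\qquad r_{m+1}=y_m-v_m.$$
Define a map $\Psi_m$ on sequences by
$$\Psi_m(\mathbf y)_j=y_j+P_jr_j-N_jr_{j+1}.$$
For $0<j<m$, this entry equals
$$P_jy_{j-1}-P_j(G_j-\varphi_{v_j})(y_j)+N_jG_{j+1}(y_{j+1}).$$
For $j=0$ the first two terms are replaced by a constant, and for $j=m$ the last term is. By (7), the last two terms are $\eta$-Lipschitz. So in the norm $\|\mathbf y\|=\max_j2^{-j}|y_j|$, the map $\Psi_m$ is a contraction with ratio at most $\frac12+3\eta\le0.53$.

Let $\mathbf y^m$ be its fixed point. There $P_jr_j=N_jr_{j+1}=0$ for $0\le j\le m$. As $\|N_{j-1}-N_j\|<1$, the equations $P_jr_j=N_{j-1}r_j=0$ force $r_j=0$ for $1\le j\le m$. Thus
$$\varphi_v(y_0^m)=t,\qquad y_{j-1}^m=G_j(y_j^m)\quad(1\le j\le m),\qquad y_m^m\in T_{v_m}.\tag{10}$$

**The next anchor.** We maintain the invariant $|y_m^m-z_m|\le\rho_m/5$. It holds for $m=0$, as $y_0^0=t$. Let $z_{m+1}$ be any point within $\rho_m/100$ of $y_m^m$, and let $v_{m+1}$ be a site nearest $z_{m+1}$. Then
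$$0.79\rho_m\le\rho_{m+1}\le|z_{m+1}-v_m|\le1.21\rho_m.$$
Hence $v_m\in W_{z_{m+1}}$ and $v_{m+1}\in W_{z_m}$. The latter shows that $v_m$ and $v_{m+1}$ agree, so
$$\operatorname{dist}(z_{m+1},T_{v_{m+1}})\le(0.01+2.42\,\delta)\rho_m\le\rho_{m+1}/10.$$
So $z_{m+1}$ is a valid anchor. As $y_m^m$ itself is an allowed choice, $y_m^m\in U$.

Extend $\mathbf y^m$ by setting $y_{m+1}^m=y_m^m$, and apply $\Psi_{m+1}$. Only the last two entries move. As $y_m^m\in T_{v_m}$, (7) shows that the new residual $r_{m+1}=y_m^m-G_{m+1}(y_m^m)$ has length at most $1.2\,\eta\rho_m$. By (6), $\operatorname{dist}(y_m^m,T_{v_{m+1}})\le2.42\,\delta\rho_m$. So the sequence moves by at most $1.2\,\eta\rho_m2^{-m}$ in norm. Since $1.2/(1-0.53)<3$,
$$|y_j^{m+1}-y_j^m|\le3\eta\,\rho_m2^{\,j-m}\qquad(0\le j\le m+1).\tag{11}$$
In particular, $|y_{m+1}^{m+1}-z_{m+1}|\le0.07\rho_m\le\rho_{m+1}/5$, which restores the invariant.

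**The limit.** Summing (11) gives, for all $m\ge j$,
$$|y_j^m-y_j^j|\le3\eta\,\rho_j\sum_{i\ge0}(1.21/2)^i\le8\eta\,\rho_j.$$
So $y_j^m$ is interior to $B(z_j,\rho_j)$, where $G_j=g$. By (10), $y_0^m=g^m(y_m^m)\in g^m(U)$. By (11), the points $y_0^m$ converge to a point $y$ with $|y-y_0^m|\le8\eta\,(0.61)^m\rho_0$. This point lies in $\Gamma$ and projects to $t$.

To compute it, take $m=O(p)$ stages. In each stage, iterate the contraction starting from the sequence of anchors, which is within $\rho_0$ of the fixed point in norm. After $O(p)$ iterations, the sequence is accurate enough to supply the next anchor or the answer. Each iteration evaluates $O(p)$ of the maps $G_j$. ∎

**Theorem 11.** *For every $\delta$-flat cloud with $\delta\le1/1600$, the set $\Gamma$ is a compact Lipschitz $k$-manifold without boundary that fits the flats $T_v$. Near each $x\in\Gamma\cap\operatorname{Vor}v$, it is a graph over an open subset of $T_v$, and its chords make angles with $T_v$ whose sines are at most $20\eta$.*

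*Proof.* Let $x\in\Gamma\cap\operatorname{Vor}v$. For points close enough to $x$, every nearest site is also a site nearest $x$, and those sites agree pairwise. Lemma 9 then bounds the sines by $19\eta+2\delta\le20\eta$. So $\varphi_v$ is injective on a neighborhood of $x$ in $\Gamma$, with a Lipschitz inverse.

It remains to show that $\varphi_v$ maps every neighborhood of $x$ in $\Gamma$ onto a neighborhood of $\varphi_v(x)$ in $T_v$. Let $t\in T_v$ be close to $\varphi_v(x)$.

If $x\ne v$, then by (8) and Lemma 10, $t=\varphi_v(y)$ for some $y\in\Gamma\cap B(x,\rho(x))$. A site nearest $y$ belongs to $W_x$, so Lemma 9 gives $|xy|\le2|t-\varphi_v(x)|$.

If $x=v$, then $t\in C_v$. For $t\ne v$, Lemma 10 applied at $t$ gives a point $y\in\Gamma$ above $t$ with $|vy|\le2|vt|$.

In both cases $y$ tends to $x$ as $t$ tends to $\varphi_v(x)$. So $\Gamma$ is a manifold. Property A follows from (8), and property B from $20\eta<1/2$. ∎

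## 7 The sample determines $\Sigma$ up to isotopy

We now prove the two reconstruction theorems. Both hold for all $1\le k<d$.

**Theorem 12.** *Let $V$ be a $1/8$-sample, or more generally a $1/7$-Voronoi sample, of a smooth, closed $k$-manifold $\Sigma\subset\mathbb R^d$.*

- *(a) Every smooth, closed $k$-manifold $\Sigma'$ of which $V$ is a $1/7$-Voronoi sample is ambient isotopic to $\Sigma$. If both manifolds are $C^\infty$, they are diffeomorphic.*
- *(b) There is an algorithm that, given only $k$ and $V$ (with algebraic coordinates), outputs a simplicial complex in $\mathbb R^d$ whose vertices include $V$ and whose underlying space is ambient isotopic to $\Sigma$.*

*Proof.* Let $T_v$ be a best-fit flat at each site $v$. By Lemma 3, these flats satisfy the hypothesis of Lemma 5 for both $\Sigma$ and $\Sigma'$. So $\Sigma'$ fits them, and is ambient isotopic to $\Sigma$.

If both manifolds are $C^\infty$, then so is $\nu|_{\Sigma'}$. The kernel of the derivative of $\nu$ at $x$ is the normal space of $\Sigma$ at $\nu(x)$. The angle estimate in the proof of Lemma 5 shows that this kernel contains no nonzero vector tangent to $\Sigma'$ at $x$. So the homeomorphism $\nu|_{\Sigma'}$ is a diffeomorphism.

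For (b), enumerate the finite abstract $k$-dimensional complexes with $n$ of their vertices labeled by the sites. For each one, ask whether the other vertices can be placed so that the complex is linearly embedded and its underlying space $S$ fits the flats. Given property B, $S$ is a manifold exactly when $\varphi_v$ is an open map near each point of $S\cap\operatorname{Vor}v$. So the question is a first-order sentence over the reals. Real quantifier elimination [5] computes the best-fit flats, decides the sentence, and finds a placement if there is one. By Lemma 5, the first placement found is a correct output.

It remains to see that the search ends. By Whitehead's theorems [22, Sections 8–10], $\Sigma$ has a $C^1$ triangulation, and the secant maps of suitable subdivisions approximate it arbitrarily well together with its first derivatives. Subdivide first so that the sites are vertices. We obtain polyhedra $\{x+u(x):x\in\Sigma\}$ in which $u$ vanishes on $V$ and has arbitrarily small supremum norm and Lipschitz constant. As $\Sigma$ is compact and fits the flats with $26^\circ$ in place of $30^\circ$, these polyhedra eventually fit them too. ∎

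**Theorem 13.** *Let $V$ be an $\epsilon$-sample or an $\epsilon$-Voronoi sample of a smooth, closed $k$-manifold $\Sigma\subset\mathbb R^d$, where $\epsilon\le10^{-6}$. From $V$ and $k$ one can efficiently compute flats $T_v$ that make $V$ a $\delta$-flat cloud for $\delta=400\epsilon$. The resulting Lipschitz manifold $\Gamma$ has the following properties.*

- *(a) $\Gamma$ contains $V$ and is ambient isotopic to $\Sigma$, and $\nu|_\Gamma$ is a homeomorphism onto $\Sigma$.*
- *(b) Every $x\in\Gamma\cap\operatorname{Vor}v$ is within distance $O(\epsilon^2)\operatorname{lfs}(v)$ of $\Sigma$. The chords of $\Gamma$ near $x$ make angles $O(\epsilon)$ with $T_{\nu(x)}\Sigma$.*
- *(c) Each cell $\Gamma\cap\operatorname{Vor}v$ is the graph of a Lipschitz function on a subset of $T_v$. That function can be evaluated to within $2^{-p}\operatorname{lfs}(v)$ by $O(p^3)$ semidefinite programs of size polynomial in $n$ and $d$.*

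*If $\epsilon$ is not known, then (a) and (c) hold with $\delta=1/1600$.*

*Proof.* Under either hypothesis, Section 3 applies with $\mu\le1.01\epsilon$. Lemma 4 supplies flats with $\sin\angle(T_v,T_v\Sigma)\le3.1\epsilon$.

Let $x\in C_v$ and $\ell=\operatorname{lfs}(v)$. The angle between $vx$ and $T_v\Sigma$ has sine at most $0.101$, so Lemma 2 gives $|xv|\le1.02\,\epsilon\ell$. In particular, $U$ is bounded. Any two sites $w,w'\in W_x$ satisfy $|ww'|\le204\,\epsilon\ell$ and $\operatorname{lfs}(w)\ge0.999\,\ell$. By Lemma 1(b) and (c),
$$\|N_w-N_{w'}\|\le213\,\epsilon,\qquad|N_w(w'-w)|\le107\,\epsilon\,|ww'|.$$
Therefore, for every $y\in\mathbb R^d$,
$$|\varphi_w(y)-\varphi_{w'}(y)|=\big|(N_{w'}-N_w)(y-w')-N_w(w'-w)\big|\le320\,\epsilon\big(|yw|+|yw'|\big).$$
So the cloud is $\delta$-flat for every $\delta\in[400\epsilon,1/1600]$. Theorem 11 and Lemma 5 prove (a).

For (b), we have $\eta=O(\epsilon)$. By (8), $\operatorname{dist}(x,T_v\Sigma)=O(\epsilon)|xv|=O(\epsilon^2)\ell$. By Lemma 1(d), some $z\in\Sigma\cap B(v,\ell/2)$ has the same projection onto $T_v\Sigma$ as $x$. By Lemma 1(b), $|vz|=O(\epsilon)\ell$ and $\operatorname{dist}(z,T_v\Sigma)=O(\epsilon^2)\ell$. Hence $|xz|=O(\epsilon^2)\ell$. The bound on the chords follows from Theorem 11 and Lemma 1(c).

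For (c), Lemma 9 with $w=v$ shows that the cell is a Lipschitz graph. Suppose that we are given $t=\varphi_v(y)\ne v$ for an unknown point $y$ of the cell. Compute the point $x$ of the polyhedron $\operatorname{Vor}v\cap\varphi_v^{-1}(t)$ nearest $t$. As $y\in C_v$ and $|xt|\le|yt|$, we have $x\in C_v$ and $|xt|\le\rho(x)/10$. Lemma 10 approximates a point $y'\in\Gamma\cap B(x,\rho(x))$ above $t$. A site nearest $y'$ belongs to $W_x$, so it agrees with $v$. By Lemma 9, $y'=y$. ∎
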